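\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\stm}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{A Short Proof of the Quantum Stochastic Limit\\
for Emission, Absorption and Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Gough's quantum Khasminskii theorem: the
Schr\"odinger and Heisenberg evolutions of a system that emits, absorbs and
scatters Bose quanta converge to solutions of quantum stochastic differential
equations. The correlation function need only be integrable, the bounded
coefficients may be large and need not commute, and all multi-time products
converge. The singular terms in the equation of motion are cancelled exactly
by a telescoping sum, after which Gronwall's inequality gives the limit.
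\end{abstract}

\section{Introduction}

A dynamical system coupled with strength $\lambda$ to a rapidly mixing noise
behaves like a diffusion over times of order $\lambda^{-2}$. This is
Khasminskii's theorem [1], and the work of Wong and Zakai [2] explains the
Stratonovich form of such limits. For a quantum system coupled linearly to a
Bose field, Accardi, Frigerio and Lu [3] obtained in the limit a quantum
stochastic differential equation (QSDE) in the sense of Hudson and
Parthasarathy [4]. Gough [5] included a scattering term and considered
\begin{equation}\label{ode}
\dot U_t(\lambda)=-i\Upsilon_tU_t(\lambda),\quad U_0(\lambda)=1,\qquad
\Upsilon_t=Ea_t^\dagger a_t+Fa_t^\dagger+F^\dagger a_t+G,
\end{equation}
where $E=E^\dagger$, $F$ and $G=G^\dagger$ are bounded system operators and
$[a_t,a_s^\dagger]=\lambda^{-2}c((t-s)/\lambda^2)$ with $c$ integrable. The
main result of [5], Theorems 6.4 and 6.5, asserts that $U_t(\lambda)$ and the
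Heisenberg evolutes $U_t(\lambda)^\dagger xU_t(\lambda)$ converge in matrix
elements, together with their multi-time products.

The difficulty is that $a_t$ has size $\lambda^{-1}$, while repeated
scatterings contribute to the limit at every order in $E$. In [5] the equation
is put into Wick order up to a remainder which is not estimated. Gough later
gave a proof by classifying the diagrams of the Dyson series and extending the
Pul\'e inequalities [6]; see also [7]. That proof requires
$\|E\|\int_0^\infty|c|<1$. Chebotarev [8] obtained a strong resolvent limit
for commuting coefficients. The simplest earlier argument known to us, and the
closest to the present one, is that of Bouten, Gohm, Gough and Nurdin [9]. It
applies the Trotter--Kato theorem, using Gregoratti's identification of the
limit Hamiltonian [10], a core for that operator, and a rate of decay for a
singular term on the core. It allows any bounded self-adjoint $E$, but treats
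the shift on $L^2(\mathbb R)$ with a nonnegative, smooth, compactly supported
form factor. The recent limit theorem of Reese [11] concerns interactions of
order $\lambda^{-1}$, whereas the scattering term in \eqref{ode} has order
$\lambda^{-2}$.

Here the theorem is proved under the hypotheses of [5], without diagrams and
without the limit Hamiltonian. One inserts into a matrix element the powers of
an annihilator for the future field. The new quantities tend to zero
(Section 4), yet a suitable sum of them cancels every singular term in the
derivative of the original matrix element (Section 5). Unitarity then gives
the Heisenberg limit and all products (Section 6). The only input from quantum
stochastic calculus is the basic existence theorem for the limit equation.

Several of the ideas have precedents. Adding small terms to cancel large ones
in a derivative is the perturbed test function method [12], and the
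cancellation below is a counterpart, at fixed $\lambda$, of the boundary
condition in [8, 9, 10]. The sum is a non-unitary dressing transformation of
the kind used to renormalize spin-boson models [13, 14], and its terms resemble
the hierarchy of pure states [15]. The commutator in Lemma 4.2 is the one
underlying [5, (6.7)]. Passing from weak to strong convergence of unitaries is
a standard device; for strong weak-coupling limits with linear coupling see
[16].

\section{Quantum stochastic calculus}

Inner products are linear in the second argument. On a Bose Fock space
$\Gamma_+(\cdot)$, the symbols $A$, $A^\dagger$, $\Lambda$, $N$ and $\Psi$
denote annihilators, creators, differential second quantization, the number
operator and exponential vectors.

Let $\mathcal H_0$ be the system space, and let $S(t)=e^{i\Omega t}$ be a
strongly continuous unitary group on a Hilbert space $\mathcal K_0$. Let
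$\mathcal K\subset\mathcal K_0$ be a linear subspace on which
\[
\gamma(k,k'):=\int_{\mathbb R}\langle S(\tau)k,k'\rangle\,d\tau
\]
converges absolutely. This form is nonnegative (see \eqref{gram} below).
Dividing out its null vectors and completing gives a Hilbert space
$\mathfrak k$, and the limit noise space is
$\mathcal H=\Gamma_+(L^2(\mathbb R^+;\mathfrak k))$. Fix $g\in\mathcal K$ with
$\gamma:=\gamma(g,g)>0$, and put
\[
c(\tau)=\langle S(\tau)g,g\rangle,\qquad
\kappa=\int_0^\infty c(\tau)\,d\tau=\tfrac12\gamma+i\sigma .
\]
The noises on $\mathcal H$ are
\[
A^{11}_t=\Lambda(\chi_{[0,t]}\otimes|g\rangle\langle g|),\quad
A^{10}_t=A^\dagger(\chi_{[0,t]}\otimes g),\quad
A^{01}_t=A(\chi_{[0,t]}\otimes g).
\]

\stm{THEOREM 2.1.} (Hudson--Parthasarathy [4, 17].) Let
$W,L,H\in\mathcal B(\mathcal H_0)$, with $W$ unitary and $H$ self-adjoint. The
QSDE
\begin{equation}\label{qsde}
dU_t=\Big\{\frac{W-1}{\gamma}\,dA^{11}_t+\frac{L}{\sqrt\gamma}\,dA^{10}_t
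-\frac{L^\dagger W}{\sqrt\gamma}\,dA^{01}_t
-\big(\tfrac12L^\dagger L+iH\big)dt\Big\}U_t
\end{equation}
with $U_0=1$ has a unique adapted, strongly continuous, unitary solution. For
$v\in\mathcal H_0$ and bounded $\phi,\phi'\in L^2(\mathbb R^+;\mathfrak k)$,
define $y(t)\in\mathcal H_0$ by
$\langle u,y(t)\rangle=\langle u\otimes\Psi(\phi),U_t\,v\otimes\Psi(\phi')\rangle$.
Then
\begin{equation}\label{limit}
y(t)=e^{\langle\phi,\phi'\rangle}v+\int_0^tK_0(s)y(s)\,ds,
\end{equation}
where, with $\alpha_0(t)=\langle\phi(t),g\rangle_{\mathfrak k}$ and
$\beta_0(t)=\langle g,\phi'(t)\rangle_{\mathfrak k}$,
\[
K_0=\frac{\alpha_0\beta_0}{\gamma}(W-1)+\frac{\alpha_0}{\sqrt\gamma}L
-\frac{\beta_0}{\sqrt\gamma}L^\dagger W-\tfrac12L^\dagger L-iH .
\]

Since $\operatorname{Re}\kappa>0$, the function $1+i\kappa x$ has no real zero.
Hence $T=(1+i\kappa E)^{-1}$ is bounded, whatever the size of $E$. From now on
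\begin{equation}\label{WLH}
W=(1-i\kappa^*E)T,\qquad L=-i\sqrt\gamma\,TF,\qquad
H=G+F^\dagger\operatorname{Im}(\kappa T)F .
\end{equation}
By the spectral theorem $W$ is unitary. For complex $\alpha,\beta$ set
\begin{gather}
P=F^\dagger+\alpha E,\qquad Q=F+\beta E,\qquad
R=\alpha Q+\beta F^\dagger+G,\label{PQR}\\
K(\alpha,\beta,\kappa)=-iR-\kappa P(1+i\kappa E)^{-1}Q.\notag
\end{gather}

\stm{LEMMA 2.2.} One has $K_0=K(\alpha_0,\beta_0,\kappa)$.

\begin{proof}
Since $1-i\kappa ET=T$,
\[
K(\alpha,\beta,\kappa)=-i\alpha\beta ET-i\alpha TF-i\beta F^\dagger T
-iG-\kappa F^\dagger TF .
\]
Now use $W-1=-i\gamma ET$, $T^\dagger W=T$ and
$\operatorname{Re}(\kappa T)=\frac12\gamma T^\dagger T$.
\end{proof}

\section{Re-scaled fields and collective vectors}

The fields in \eqref{ode} act on $\Gamma_+(\mathcal K_0)$ and are given by
\[
a_t=A(g_t),\qquad g_t=\lambda^{-1}S(t/\lambda^2)g .
\]
Their dependence on $\lambda$ is suppressed, and all limits are taken as
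$\lambda\to0^+$.

A \emph{test function} is a finite sum $\phi=\sum_jf_j\otimes k_j$ with
$f_j\in L^2(\mathbb R^+)$ and $k_j\in\mathcal K$. It is \emph{smooth} if every
$f_j$ lies in $C_c^\infty(0,\infty)$. Functions on $\mathbb R^+$ are extended
by zero to $\mathbb R$. For $f\in L^1\cap L^2$ put
\[
J_\lambda(f\otimes k)=\frac1\lambda\int_0^\infty f(t)S(t/\lambda^2)k\,dt .
\]
A change of variable and dominated convergence give
\begin{align}
\langle J_\lambda(f\otimes k),J_\lambda(f'\otimes k')\rangle
&=\int\langle S(\tau)k,k'\rangle\,
\langle f(\cdot+\lambda^2\tau),f'\rangle\,d\tau\notag\\
&\to\gamma(k,k')\langle f,f'\rangle.\label{gram}
\end{align}
The equality shows that $f\mapsto J_\lambda(f\otimes k)$ is bounded in the
$L^2$ norm, uniformly in $\lambda$. Thus $J_\lambda$ and \eqref{gram} extend to
all test functions. Similarly, for $f\in C_c^\infty(0,\infty)$,
\begin{equation}\label{point}
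\langle g_t,J_\lambda(f\otimes k)\rangle
=\int\langle S(\tau)g,k\rangle f(t-\lambda^2\tau)\,d\tau\to\gamma(g,k)f(t),
\end{equation}
and the left side and its $t$-derivative are bounded uniformly in $t$ and
$\lambda$.

\stm{DEFINITION 3.1.} The collective exponential vectors are
$\Psi(\phi,\lambda)=\Psi(J_\lambda\phi)$. Operators $Z(\lambda)$ on
$\mathcal H_0\otimes\Gamma_+(\mathcal K_0)$ \emph{converge in matrix elements}
to an operator $Z$ on $\mathcal H_0\otimes\mathcal H$ if
\begin{equation}\label{conv}
\langle u\otimes\Psi(\phi,\lambda),Z(\lambda)\,v\otimes\Psi(\phi',\lambda)\rangle
\to\langle u\otimes\Psi(\phi),Z\,v\otimes\Psi(\phi')\rangle
\end{equation}
for all $u,v\in\mathcal H_0$ and all test functions $\phi,\phi'$.

\medskip
For fixed $\lambda$, equation \eqref{ode} is solved in the usual way, which we
recall in order to settle questions of domain. Give
$\mathcal D=\bigcap_{r>1}\operatorname{Dom}(r^N)$ the norms $\|r^N\xi\|$. This
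space contains the vectors $v\otimes\Psi(q)$, and
$(q,\xi)\mapsto A(q)\xi,\ A^\dagger(q)\xi$ are continuous maps from
$\mathcal K_0\times\mathcal D$ to $\mathcal D$. The operator
$Ea_t^\dagger a_t+G$ is bounded and norm continuous on each $n$-particle space,
so it generates a unitary propagator commuting with $N$. In its interaction
picture, the $m$th term of the iteration series takes an $n$-particle unit
vector to a vector with at most $n+m$ particles and norm at most
\[
\frac{\theta^m}{m!}\sqrt{\frac{(n+m)!}{n!}}
\le\frac{\theta^m2^{(n+m)/2}}{\sqrt{m!}},\qquad
\theta=2|t|\,\|F\|\,\|g\|/\lambda .
\]
The series therefore converges in $\mathcal D$, from any initial time and in
either direction. Solutions have constant norm because $\Upsilon_t$ is
symmetric. Hence they are unique, $U_t(\lambda)$ is unitary, and
$t\mapsto U_t(\lambda)\xi$ is continuously differentiable in $\mathcal D$ for
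$\xi\in\mathcal D$. All commutations and differentiations below take place on
$\mathcal D$.

\section{Asymptotic adaptedness}

In this section and the next, fix $v\in\mathcal H_0$, smooth test functions
$\phi,\phi'$ and a compact time interval $[0,t_0]$. The letter $M$ denotes
constants independent of $n$, of small $\lambda$ and of $t\in[0,t_0]$. Put
\[
\psi_t=U_t(\lambda)\,v\otimes\Psi(\phi',\lambda),\qquad
b(q)=A(q)-\langle q,J_\lambda\phi'\rangle .
\]
The $b(q)$ commute with one another and annihilate $\psi_0$. Also
$\|\psi_t\|=\|\psi_0\|\le M$. Let $\Pi$ be the partial inner product
$\Pi(u\otimes\zeta)=\langle\Psi(\phi,\lambda),\zeta\rangle u$, which commutes
with system operators.

The future field will be probed with the vector
\[
h_t=\int_t^\infty e^{t-s}g_s\,ds=J_\lambda(p_t\otimes g),\qquad
p_t(s)=e^{t-s}\chi_{(t,\infty)}(s).
\]
It satisfies $\|h_t\|\le M$ and
\begin{equation}\label{h}
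\dot h_t=h_t-g_t,\qquad
\langle h_t,g_t\rangle=\int_0^\infty e^{-\lambda^2\tau}c(\tau)\,d\tau
=:\kappa_\lambda\to\kappa .
\end{equation}
Define vectors in $\mathcal H_0$ by
\begin{equation}\label{yz}
y_n(t)=\frac1{n!}\,\Pi\,b(h_t)^n\psi_t,\qquad
z_n(t)=\frac1{n!}\,\Pi\,b(h_t)^nb(g_t)\psi_t\qquad(n\ge0).
\end{equation}
The aim is to show that $y_0$ tends to the solution $y$ of \eqref{limit}. The
$z_n$ contain the singular field, and no bound on them uniform in $\lambda$
will be needed.

\stm{LEMMA 4.1.} For $q_1,\dots,q_n\in\mathcal K_0$ and $\xi\in\mathcal D$,
\[
\|\Pi\,b(q_1)\cdots b(q_n)\xi\|
\le M^{n+1}\sqrt{n!}\,\|q_1\|\cdots\|q_n\|\,\|\xi\| .
\]
In particular, $\|y_n(t)\|\le M^{n+1}/\sqrt{n!}$.

\begin{proof}
The left side is at most
$\|b(q_n)^\dagger\cdots b(q_1)^\dagger\Psi(\phi,\lambda)\|\,\|\xi\|$. Conjugate
by the Weyl unitary that takes the vacuum to
$\Psi(\phi,\lambda)/\|\Psi(\phi,\lambda)\|$. This turns $b(q)^\dagger$ into
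$A^\dagger(q)+\langle J_\lambda(\phi-\phi'),q\rangle$, which has norm at most
$M\sqrt j\,\|q\|$ on vectors with fewer than $j$ particles. Multiply these
bounds for $j=1,\dots,n$.
\end{proof}

\stm{LEMMA 4.2.} For each $t$ and each $n\ge1$, $y_n(t)\to0$.

\begin{proof}
We first show that $b(q)\psi_t$ is small when $q$ is nearly orthogonal to all
$g_s$ with $s\le t$. The scattering term conserves $N$, so
\[
\Big|\frac d{ds}\|N^{1/2}\psi_s\|^2\Big|
=2\,|\operatorname{Im}\langle F\psi_s,a_s\psi_s\rangle|
\le M\lambda^{-1}\|N^{1/2}\psi_s\| .
\]
Hence $\|N^{1/2}\psi_s\|\le M\lambda^{-1}$ and
$\|a_s\psi_s\|\le M\lambda^{-2}$. The commutation relations give
\[
\frac d{ds}\,b(q)\psi_s=-i\Upsilon_s\,b(q)\psi_s
-i\langle q,g_s\rangle(Ea_s+F)\psi_s .
\]
Since $b(q)\psi_0=0$ and $\Upsilon_s$ is symmetric, it follows that
\begin{equation}\label{causal}
\|b(q)\psi_t\|\le M\lambda^{-2}\int_0^t|\langle q,g_s\rangle|\,ds .
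\end{equation}

Next we approximate $h_t$ by such a $q$. As $c$ is integrable, the spectral
measure of $\Omega$ in the vector $g$ is $\rho(\omega)\,d\omega/2\pi$, where
$\rho(\omega)=\int e^{i\omega\tau}c(\tau)\,d\tau$ is bounded and continuous and
$\rho(0)=\gamma$. Choose $\delta>0$ with $\rho>0$ on $[-\delta,\delta]$. Let
$m=\gamma/\rho$ on this interval and $m=0$ elsewhere. For
$p\in C_c^\infty(t,\infty)$ write $\hat p(\omega)=\int e^{i\omega s}p(s)\,ds$,
and set
\[
q_\lambda=m(\Omega)J_\lambda(p\otimes g)
=\lambda^{-1}m(\Omega)\,\hat p(\Omega/\lambda^2)\,g .
\]
The spectral theorem gives
\begin{align*}
\|q_\lambda-J_\lambda(p\otimes g)\|^2
&=\frac1{2\pi}\int|m(\lambda^2\omega)-1|^2\rho(\lambda^2\omega)\,
|\hat p(\omega)|^2\,d\omega\to0,\\
\langle g_s,q_\lambda\rangle
&=\frac\gamma{2\pi}\int_{|\omega|\le\delta/\lambda^2}
e^{-i\omega s}\hat p(\omega)\,d\omega=\gamma p(s)+O(\lambda^4).
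\end{align*}
The first line uses dominated convergence. The second uses the rapid decay of
$\hat p$ and is uniform in $s$. Since $p=0$ on $[0,t]$, inequality
\eqref{causal} shows that $\|b(q_\lambda)\psi_t\|\to0$.

Finally, write the last factor $b(h_t)$ in $y_n(t)$ as
$b(h_t-q_\lambda)+b(q_\lambda)$. By Lemma 4.1 and \eqref{gram},
\[
\|y_n(t)\|\le M^{n+1}\big(\|h_t-q_\lambda\|+\|b(q_\lambda)\psi_t\|\big)
\to M^{n+1}\sqrt\gamma\,\|p_t-p\|_2 .
\]
Here $M$ does not depend on $p$, and $\|p_t-p\|_2$ can be made arbitrarily
small.
\end{proof}

\section{Asymptotic limit of the Schr\"odinger evolution}

\stm{THEOREM 5.1.} Let $U_t$ solve \eqref{qsde} with the coefficients
\eqref{WLH}. For each $t\ge0$ and all smooth test functions, \eqref{conv} holds
with $Z(\lambda)=U_t(\lambda)$ and $Z=U_t$.

\begin{proof}
Take $\alpha=\langle J_\lambda\phi,g_t\rangle$ and
$\beta=\langle g_t,J_\lambda\phi'\rangle$ in \eqref{PQR}. Then
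$a_t=b(g_t)+\beta$, so that
\[
\Upsilon_t=a_t^\dagger\big(E\,b(g_t)+Q\big)+F^\dagger b(g_t)+\beta F^\dagger+G .
\]
By the definition of $\Pi$ and by \eqref{h},
\[
\Pi a_t^\dagger=\alpha\Pi,\qquad
[b(h_t)^n,a_t^\dagger]=n\kappa_\lambda b(h_t)^{n-1},\qquad
\frac d{dt}\,b(h_t)=b(h_t)-b(g_t).
\]
Differentiate $y_n$ and move $a_t^\dagger$ to the left. With
$y_{-1}=z_{-1}=0$, the result is
\begin{align}
\dot y_n&=ny_n-z_{n-1}
-i\big\{\kappa_\lambda(Ez_{n-1}+Qy_{n-1})+Pz_n+Ry_n\big\}\notag\\
&=(n-iR)y_n-i\kappa_\lambda Qy_{n-1}-iPz_n-(1+i\kappa_\lambda E)z_{n-1}.
\label{hier}
\end{align}
For small $\lambda$ the inverse $(1+i\kappa_\lambda E)^{-1}$ exists, and it
tends to $T$ in norm. Put
\[
C=C(t)=-iP(1+i\kappa_\lambda E)^{-1}.
\]
Multiply \eqref{hier} on the left by $C^n$ and sum over $n$. For fixed
$\lambda$, Lemma 4.1 makes all the series converge absolutely and uniformly in
$t$. The total coefficient of $z_n$ is
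\[
-iC^nP-C^{n+1}(1+i\kappa_\lambda E)=0,
\]
so every singular term disappears. Writing
$K_\lambda=-iR-i\kappa_\lambda CQ=K(\alpha,\beta,\kappa_\lambda)$, one obtains
the exact identity
\begin{equation}\label{exact}
\frac d{dt}\sum_{n\ge0}C^ny_n
=\sum_{n\ge0}\Big\{\frac{d(C^n)}{dt}+C^n(n+K_\lambda)\Big\}y_n .
\end{equation}

Integrate, and separate the terms with $n=0$. Since $y_n(0)=0$ for $n\ge1$,
\begin{equation}\label{approx}
y_0(t)=y_0(0)+\int_0^tK_\lambda(s)y_0(s)\,ds+r_\lambda(t),
\end{equation}
where
\[
r_\lambda(t)=\sum_{n\ge1}\Big(\int_0^t
\Big\{\frac{d(C^n)}{ds}+C^n(n+K_\lambda)\Big\}y_n\,ds-C(t)^ny_n(t)\Big).
\]
By \eqref{point}, the operators $C$, $\dot C$ and $K_\lambda$ are uniformly
bounded, and the product rule gives $\|d(C^n)/ds\|\le nM^n$. Thus the $n$th
term of $r_\lambda(t)$ is at most $M^{n+1}/\sqrt{n!}$ in norm by Lemma 4.1. It
tends to zero by Lemma 4.2 and dominated convergence. So $r_\lambda$ is
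uniformly bounded and tends to zero pointwise.

Moreover, $y_0(0)\to e^{\langle\phi,\phi'\rangle}v$ by \eqref{gram}, and
$K_\lambda(s)\to K_0(s)$ in norm by \eqref{point} and Lemma 2.2. Subtracting
\eqref{limit} from \eqref{approx} therefore gives
\[
\|y_0(t)-y(t)\|\le\varepsilon_\lambda(t)+M\int_0^t\|y_0(s)-y(s)\|\,ds,
\]
where $\varepsilon_\lambda$ is uniformly bounded and tends to zero pointwise.
By Gronwall's inequality, $y_0(t)\to y(t)$.
\end{proof}

\section{Asymptotic limit of the Heisenberg evolution}

No further estimate on the dynamics is required. The following statement
contains Theorems 6.4 and 6.5 of [5].

\stm{THEOREM 6.1.} Let $E,F,G\in\mathcal B(\mathcal H_0)$ with $E$ and $G$
self-adjoint. Let $U_t(\lambda)$ solve \eqref{ode}, and let $U_t$ solve
\eqref{qsde} with the coefficients \eqref{WLH}. Given any
$t_1,\dots,t_n\ge0$ and $x_1,\dots,x_n\in\mathcal B(\mathcal H_0)$, let each
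$Z_j(\lambda)$ be one of
\[
U_{t_j}(\lambda),\qquad U_{t_j}(\lambda)^\dagger,\qquad
U_{t_j}(\lambda)^\dagger x_jU_{t_j}(\lambda),
\]
and let $Z_j$ be the same expression in $U_{t_j}$. Then
$Z_1(\lambda)\cdots Z_n(\lambda)$ converges in matrix elements to
$Z_1\cdots Z_n$.

\begin{proof}
Every bounded operator is a linear combination of four unitaries, so we may
take the $x_j$ unitary. The product then consists of factors $V(\lambda)$, each
equal to some $U_t(\lambda)$, $U_t(\lambda)^\dagger$ or $x_j$. By Theorem 5.1
and \eqref{gram}, each factor satisfies \eqref{conv} for smooth test functions,
with a unitary limit $V$.

Write $\xi_\lambda\rightsquigarrow\xi$ if $\|\xi_\lambda\|\to\|\xi\|$ and
\[
\langle u\otimes\Psi(\phi,\lambda),\xi_\lambda\rangle\to
\langle u\otimes\Psi(\phi),\xi\rangle
\quad\text{for all $u$ and all smooth $\phi$.}
\]
Consider finite sums $\eta=\sum u_l\otimes\Psi(\phi_l)$ and
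$\eta_\lambda=\sum u_l\otimes\Psi(\phi_l,\lambda)$ with $\phi_l$ smooth. If
$\xi_\lambda\rightsquigarrow\xi$, expanding the square shows that
$\|\xi_\lambda-\eta_\lambda\|\to\|\xi-\eta\|$. This limit can be made
arbitrarily small, because the vectors $\eta$ are dense in
$\mathcal H_0\otimes\mathcal H$. Approximating both vectors in this way and
using $\|V(\lambda)\|=1$, one finds
\begin{equation}\label{pair}
\langle\xi'_\lambda,V(\lambda)\xi_\lambda\rangle\to\langle\xi',V\xi\rangle
\quad\text{whenever }\xi_\lambda\rightsquigarrow\xi,\
\xi'_\lambda\rightsquigarrow\xi' .
\end{equation}
By \eqref{gram},
$v\otimes\Psi(\phi,\lambda)\rightsquigarrow v\otimes\Psi(\phi)$ for every test
function $\phi$, smooth or not. Since $V(\lambda)$ and $V$ preserve norms,
\eqref{pair} now shows that $\xi_\lambda\rightsquigarrow\xi$ implies
$V(\lambda)\xi_\lambda\rightsquigarrow V\xi$. Start from
$v\otimes\Psi(\phi',\lambda)$, apply the factors one at a time, and use
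\eqref{pair} for the last of them.
\end{proof}

\noindent\textbf{Remarks}

i) Put $j_t(x)=U_t^\dagger xU_t$. The quantum Ito formula [4] applied to
\eqref{qsde} gives the limit Heisenberg equation
\begin{align*}
dj_t(x)={}&\gamma^{-1}j_t(W^\dagger xW-x)\,dA^{11}_t
+\gamma^{-1/2}j_t(W^\dagger[x,L])\,dA^{10}_t\\
&+\gamma^{-1/2}j_t([L^\dagger,x]W)\,dA^{01}_t\\
&+j_t\big(L^\dagger xL-\tfrac12L^\dagger Lx-\tfrac12xL^\dagger L
+i[H,x]\big)\,dt .
\end{align*}

ii) The sum differentiated in \eqref{exact} is
$\Pi\exp\{C\otimes b(h_t)\}\psi_t$. An exponential series converges for every
bounded $C$, and $(1+i\kappa E)^{-1}$ is never expanded in powers of $E$. This
is why no smallness condition appears. Since the cancellation is exact, no rate
of convergence for $\kappa_\lambda$, and hence no moment of $c$, is needed.

iii) Two misprints in the arXiv text of [5] have been corrected. The collective
vectors in its (5.9) need the factor $\lambda^{-1}$ for their inner products to
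have the limit stated there. Also, the denominator in the formula for $H$ in
its (6.6) should be that of
\[
\operatorname{Im}(\kappa T)
=\frac{\sigma-|\kappa|^2E}{1-2\sigma E+|\kappa|^2E^2}.
\]

\section*{References}
\begin{list}{}{\leftmargin=2.2em\labelwidth=1.8em\itemsep=1pt}
\item[{[1]}] R. Z. Khasminskii: Theory Probab. Appl. 11 (1966), 390--406.
\item[{[2]}] E. Wong and M. Zakai: Int. J. Eng. Sci. 3 (1965), 213--229.
\item[{[3]}] L. Accardi, A. Frigerio and Y. G. Lu: Commun. Math. Phys. 131
(1990), 537--570.
\item[{[4]}] R. L. Hudson and K. R. Parthasarathy: Commun. Math. Phys. 93
(1984), 301--323.
\item[{[5]}] J. Gough: Asymptotic stochastic transformations for nonlinear
quantum dynamical systems, Rep. Math. Phys. 44 (1999), 313--338;
arXiv:1212.6673.
\item[{[6]}] J. Gough: Quantum flows as Markovian limit of emission, absorption
and scattering interactions, Commun. Math. Phys. 254 (2005), 489--512.
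\item[{[7]}] J. Gough: Quantum Stratonovich calculus and the quantum
Wong--Zakai theorem, arXiv:math-ph/0511046.
\item[{[8]}] A. M. Chebotarev: Math. Notes 61 (1997), 510--518; see also
arXiv:quant-ph/9702061.
\item[{[9]}] L. Bouten, R. Gohm, J. Gough and H. Nurdin: A Trotter--Kato
theorem for quantum Markov limits, arXiv:1409.2260.
\item[{[10]}] M. Gregoratti: Commun. Math. Phys. 222 (2001), 181--200.
\item[{[11]}] T. J. Reese: The quantum stochastic limit for non-Markovian
driving processes, arXiv:2611.06202.
\item[{[12]}] T. G. Kurtz: J. Funct. Anal. 12 (1973), 55--67.
\item[{[13]}] B. Alvarez, S. Lill, D. Lonigro and J. Valent\'in Mart\'in:
Renormalization of generalized spin-boson models with critical ultraviolet
divergences, arXiv:2508.00803.
\item[{[14]}] M. Falconi, B. Hinrichs and J. Valent\'in Mart\'in: Wave function
renormalization for particle-field interactions, arXiv:2603.07045.
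\item[{[15]}] D. Suess, A. Eisfeld and W. T. Strunz: Phys. Rev. Lett. 113
(2014), 150403.
\item[{[16]}] J. Derezi\'nski and W. De Roeck: Extended weak coupling limit for
Pauli--Fierz operators, Commun. Math. Phys. 279 (2008), 1--30.
\item[{[17]}] K. R. Parthasarathy: An Introduction to Quantum Stochastic
Calculus, Birkh\"auser, Basel 1992.
\end{list}

\end{document}
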